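\documentclass[11pt,a4paper]{article}
\usepackage[left=26mm,right=26mm,top=23mm,bottom=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\FF}{\mathbb F}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{A proof of the induced forest conjecture for Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The acyclic number of a graph is the largest order of an induced forest. For an odd prime power $q$, the Paley graph $P(q^2)$ has vertex set $\FF_{q^2}$, with an edge between two elements whenever their difference is a nonzero square. Blokhuis~\cite{Bl} determined its maximum independent sets, which have $q$ vertices. A spectral bound of Gunderson, Meagher, Morris and Pantangi~\cite{GMMP} places its acyclic number between $q+1$ and $q+3$, and they conjectured that the value is $q+1$ for all $q>7$. We prove this conjecture. We also prove a sharp stability theorem for sparse induced subgraphs of $P(q^2)$, and use it to determine all maximum induced forests when $q>10^4$.
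\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout. For a graph $G$ and $X\subseteq V(G)$, we write $e(X)$ for the number of edges with both ends in $X$. The independence number of $G$ is written $\alpha(G)$. The \emph{acyclic number} $\tau(G)$ is the largest number of vertices in an induced forest of $G$. Thus $|V(G)|-\tau(G)$ is the least number of vertices meeting all cycles. For general bounds on $\tau(G)$, see \cite{AKS,AMT}. Adding one vertex to an independent set creates no cycle, so $\tau(G)\ge\alpha(G)+1$ whenever $G$ has an edge. An induced forest obtained in this way is called \emph{canonical}.

Let $G$ be $d$-regular of order $N$, where $d\ge1$, and let $-b$ be its least adjacency eigenvalue. Hoffman's ratio bound says that $\alpha(G)\le bN/(d+b)$ (see \cite{Ha}). Gunderson, Meagher, Morris and Pantangi~\cite{GMMP} proved an analogue for forests. They also showed that all maximum induced forests are canonical in several families attaining the ratio bound, such as the Kneser graphs $K(n,k)$ with $n\ge2k^3$ and the complements of block graphs of orthogonal arrays with few rows. The Paley graphs $P(q^2)$ attain the ratio bound too, but the counting method of \cite{GMMP} does not apply to them. Here $q$ is an odd prime power, the vertex set is $\FF_{q^2}$, and $x,x'$ are adjacent if $x-x'$ is a nonzero square. The two relevant earlier results are the following. The first settled a conjecture of van Lint and MacWilliams~\cite{vLM}.

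\begin{theorem}[\cite{Bl}]\label{thm:Bl}
If $X\subseteq\FF_{q^2}$ has $q$ elements and all differences of elements of $X$ are squares, then $X=a+b\FF_q$ for some $a$ and some nonzero square $b$.
\end{theorem}

\begin{theorem}[\cite{GMMP}]\label{thm:GMMP}
If $G$ is $d$-regular of order $N$, with $d\ge1$ and least eigenvalue $-b$, then $\tau(G)<(b+2)N/(d+b)$.
\end{theorem}

For $P(q^2)$ we have $d=(q^2-1)/2$, $b=(q+1)/2$ and $\alpha=q$. Hence $q+1\le\tau(P(q^2))\le q+3$. The lower bound is not attained for $q=3$ or $q=7$. On the basis of computations for small $q$, the following conjecture was made in \cite{GMMP}.

\medskip
\noindent\textbf{Conjecture 1} (\cite{GMMP}). If $q>7$ is an odd prime power, then $\tau(P(q^2))=q+1$.
\medskip

Our main result proves it, with no use of a computer.

\begin{theorem}\label{thm:main}
Conjecture 1 holds for every odd prime power $q>7$.
\end{theorem}

The same tools give a stability version of Theorem~\ref{thm:Bl}. Yip~\cite{Yip}, using work of Sz\H{o}nyi~\cite{Sz}, showed that an independent set whose size is within about $\sqrt q/2$ of $q$ extends to a maximum one. The next theorem allows the set to span up to about $q^{3/2}/100$ edges.

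\begin{theorem}\label{thm:stab}
Let $\ell\ge1$ be an integer and let $q\ge10^4\ell^2$. If $X$ is a set of at least $q$ vertices of $P(q^2)$ with $e(X)\le\ell q$, then all but at most $2\ell$ vertices of $X$ lie in one maximum independent set. The number $2\ell$ is best possible.
\end{theorem}

\begin{theorem}\label{thm:canon}
If $q>10^4$, then every maximum induced forest of $P(q^2)$ is canonical.
\end{theorem}

The proofs combine the positive semidefinite matrix behind the ratio bound with R\'edei polynomials~\cite{Re}. The idea of applying R\'edei-type information to both a set and its image under inversion is due to Blokhuis~\cite{Bl}. We apply it to signed sets, which allows edges to be present. The zero counting in Lemma~\ref{lem:pade} is in the spirit of the resultant method of Sz\H{o}nyi and Weiner~\cite{SW}. Hasse derivatives are used as in Stepanov's method (see \cite[Chapter~6]{LN}).

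We close the introduction with some notation and elementary facts. Put $F=\FF_q$, $K=\FF_{q^2}$ and $m=(q+1)/2$, and let $p$ be the characteristic. For $x\in K$, put $\bar x=x^q$ and $\Tr(x)=x+\bar x$. Let $\eta$ be the quadratic character of $F$, with $\eta(0)=0$. Then $\chi(x)=\eta(x\bar x)$ is the quadratic character of $K$. Multiplication by a nonsquare is an isomorphism from $P(q^2)$ to its complement. We may therefore work with the graph $G$ on $K$ in which
\[
 x\sim x'\quad\Longleftrightarrow\quad\chi(x-x')=-1,
\]
and we do so from now on. The maps $x\mapsto ax+b$ with $\chi(a)=1$ are automorphisms of $G$.

A \emph{line} is a set $a+bF$ with $b\ne0$. It is a \emph{square line} if $\chi(b)=1$ and a \emph{nonsquare line} otherwise. There are $m$ parallel classes of each kind. Nonsquare lines are cliques of $G$. By Theorem~\ref{thm:Bl}, the square lines are exactly the maximum independent sets. A point outside a square line $L$ has exactly $m$ neighbours on $L$, one on each nonsquare line through the point.

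For example, let $q=7$ and $\varphi^2=\varphi+1$. The points $\varphi$ and $\varphi-1$ are nonadjacent, and their neighbourhoods in $\FF_7$ are $\{0,1,3,5\}$ and $\{0,2,4,6\}$. Together with $\FF_7$ they induce a tree on $9$ vertices, so Theorem~\ref{thm:main} does not extend to $q=7$.

Section 2 recalls two standard tools, and Section 3 develops the lemmas on line sums. Theorem~\ref{thm:main} is proved in Section 4, and Theorems~\ref{thm:stab} and~\ref{thm:canon} in Section 5.

\section{Preliminaries}

The $k$th \emph{Hasse derivative} $H\mapsto H^{[k]}$ is the linear map on $K[T]$ that sends $(T-v)^j$ to $\binom jk(T-v)^{j-k}$ for all $v\in K$ and $j\ge0$.

\begin{lemma}\label{lem:hasse}
Let $H\in K[T]$.
\begin{enumerate}
\item[(a)] If $H\equiv P\pmod{(T-v)^n}$ and $\deg P<k<n$, then $(T-v)^{n-k}$ divides $H^{[k]}$.
\item[(b)] Let $k=aq/p$, where $a$ is an integer with $1\le a\le p-1$. If $\deg H<q$ and $H^{[k]}=0$, then $\deg H<k$.
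\end{enumerate}
\end{lemma}

\begin{proof}
For (a), expand $H-P$ in powers of $T-v$. For (b), Lucas' theorem gives $\binom jk\equiv\binom{\lfloor jp/q\rfloor}{a}\not\equiv0\pmod p$ whenever $k\le j<q$.
\end{proof}

Hasse's bound for curves of genus one \cite[Theorem~V.1.1]{Si} gives $|1+\sum_{t\in F}\eta(g(t))|\le2\sqrt q$ for every monic squarefree quartic $g$ over $F$. It has the following consequence.

\begin{lemma}\label{lem:common}
Two distinct points outside a square line $L$ have at least $(\sqrt q-1)^2/4$ common neighbours on $L$.
\end{lemma}

\begin{proof}
We may take $L=F$. Call the points $c,c'$, and let $n$ be their number of common neighbours on $L$. If $c'=\bar c$, then $n=m$. Otherwise $g(t)=(t-c)(t-\bar c)(t-c')(t-\bar c')$ is squarefree. Exactly $2(m-n)$ points of $F$ are adjacent to just one of $c,c'$. Hence $\sum_t\eta(g(t))=q-4(m-n)=4n-q-2$, and Hasse's bound gives $4n\ge q+1-2\sqrt q$.
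\end{proof}

\section{Additional lemmas on line sums}

Let $\Omega=K\cup\{\infty\}$. The Paley conference matrix $C$ is indexed by $\Omega$, with $C_{xx'}=\chi(x-x')$ and $C_{x\infty}=C_{\infty x}=1$ for $x,x'\in K$, and $C_{\infty\infty}=0$. Put $M=qI-C$. We write $\one_S$ for the characteristic vector of $S$, and $\one_x$ for $\one_{\{x\}}$. For $y\in\mathbb Z^\Omega$ and a nonsquare line $L$, the \emph{excess} of $y$ on $L$ is
\[
 y[L]=\sum_{x\in L}y(x)-y(\infty).
\]
All sums over $L$ below are over nonsquare lines.

\begin{lemma}\label{lem:excess}
Let $y\in\mathbb Z^\Omega$ and $\mu=(My)(\infty)$.
\begin{enumerate}
\item[(a)] $(My)[L]=2q\,y[L]$ for every nonsquare line $L$.
\item[(b)] The excesses of $y$ in any one nonsquare parallel class sum to $-\mu$.
\item[(c)] $(My)(z)=\mu+2\sum_{L\ni z}y[L]$ for every $z\in K$.
\item[(d)] $2\sum_Ly[L]^2=y^{\mathsf T}My+\mu^2$.
\end{enumerate}
In particular, $My=0$ if and only if all excesses of $y$ vanish.
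\end{lemma}

\begin{proof}
Put $\epsilon_L=\one_L-\one_\infty$, so that $y[L]=\epsilon_L^{\mathsf T}y$. A point of $K\setminus L$ is joined to $L$ by $m$ square lines and $m-1$ nonsquare lines. Hence $C\epsilon_L$ is $0$ at such a point. It is $-q$ on $L$ and $q$ at $\infty$. Thus $M\epsilon_L=2q\epsilon_L$, which gives (a). Part (b) is the equality $\mu=qy(\infty)-\sum_{x\in K}y(x)$.

The vectors $2\sum_{L\ni z}\epsilon_L$ and $M(\one_z-\one_\infty)$ both take the value $q+1$ at $z$, the value $-q-1$ at $\infty$, and the value $1-\chi(x-z)$ at every other point $x$. This gives (c). Multiplying (c) by $y(z)$, summing over $z\in K$ and using (b), we get
\[
 y^{\mathsf T}My-\mu y(\infty)=\mu\bigl(qy(\infty)-\mu\bigr)+2\sum_Ly[L]^2-2m\mu y(\infty).
\]
Since $2m=q+1$, this is (d).
\end{proof}

For $v\in K$, the \emph{inversion} of $y$ at $v$ is the vector $y^v$ given by
\[
 y^v\Bigl(\frac1{x-v}\Bigr)=\chi(x-v)y(x)\quad(x\in K\setminus\{v\}),\qquad
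 y^v(0)=y(\infty),\qquad y^v(\infty)=y(v).
\]

\begin{lemma}\label{lem:inv}
We have $M(y^v)=(My)^v$ and $(y^v)^{\mathsf T}My^v=y^{\mathsf T}My$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the permutation $x\mapsto1/(x-v)$ of $\Omega$. Put $s_x=\chi(x-v)$ for $x\ne v,\infty$, and $s_v=s_\infty=1$. The multiplicativity of $\chi$ and $\chi(-1)=1$ give $C_{\sigma(x),\sigma(x')}=s_xs_{x'}C_{xx'}$ for all $x,x'\in\Omega$. Thus $y\mapsto y^v$ is a signed permutation commuting with $M$.
\end{proof}

We attach to $y\in\mathbb Z^\Omega$ the power series
\[
 \Phi_y(T;U,V)=\prod_{x\in K}\bigl(1-(Ux+V\bar x)T\bigr)^{y(x)}=\sum_{k\ge0}\phi_k(U,V)T^k,
 \qquad \Phi_y(T)=\Phi_y(T;1,0).
\]
Each $\phi_k$ is a binary form of degree $k$, possibly zero. By the definition of $y^v$,
\begin{equation}\label{eq:inv}
 \Phi_{y^v}(T-v)=\prod_{x\in K\setminus\{v\}}\Bigl(\frac{T-x}{v-x}\Bigr)^{\chi(x-v)y(x)}.
\end{equation}
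In particular, let $y=\one_X+\one_\infty$ with $v\in X\subseteq K$, and let $f=\prod_{x\in X}(T-x)$. Then, for some $\kappa\in K^*$,
\begin{equation}\label{eq:f}
 f(T)=\kappa\,(T-v)\,\Phi_{y^v}(T-v)\prod_{a\in X,\ a\sim v}(T-a)^2.
\end{equation}

For $u\in K^*$, the lines $L_{u,t}=\{x:\Tr(ux)=t\}$ with $t\in F$ form a parallel class, which we call the \emph{class of $u$}. Two elements have the same class precisely when they give the same projective point $(u:\bar u)$. If $b\ne0$ and $\Tr(ub)=0$, then $-u\bar u\,b\bar b=(ub)^2$ is a nonsquare of $F$. Hence the class of $u$ is nonsquare if and only if $\eta(-u\bar u)=1$. Each nonsquare class is thus the class of exactly two elements $\pm u$ with $u\bar u=-1$. Since $\prod_{t\in F}(1-tT)=1-T^{q-1}$, every $u$ with a nonsquare class satisfies
\begin{equation}\label{eq:proj}
 \Phi_y(T;u,\bar u)\equiv\prod_{t\in F}(1-tT)^{y[L_{u,t}]}\pmod{T^{q-1}}.
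\end{equation}

\begin{lemma}\label{lem:redei}
Let $y\in\mathbb Z^\Omega$.
\begin{enumerate}
\item[(a)] If all excesses of $y$ vanish, then $\Phi_y(T)\equiv1\pmod{T^m}$.
\item[(b)] Let $u\bar u=-1$. Suppose that $y[L_{u,t}]=-\eta(1+t)$ for all $t\in F$, and that all other excesses vanish. Then $\Phi_y(T)\equiv1+\gamma T^{m-1}\pmod{T^m}$ for some $\gamma\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), equation \eqref{eq:proj} shows that $\phi_k$ has $m$ projective zeros for $1\le k\le m-1$. Hence these forms are zero.

In (b), the forms $\phi_1,\dots,\phi_{m-1}$ vanish at the $m-1$ points given by the other nonsquare classes. Hence $\phi_1=\dots=\phi_{m-2}=0$. Taking the logarithmic derivative of \eqref{eq:proj} now gives
\[
 (m-1)\phi_{m-1}(u,\bar u)=\sum_{t\in F}\eta(1+t)t^{m-1}=\sum_{t\in F}(1+t)^{m-1}t^{m-1}=-1.
\]
So $\phi_{m-1}$ is a nonzero form of degree $m-1$. We have already found $m-1$ zeros of it, and none of them is $(1:0)$. Thus $\gamma=\phi_{m-1}(1,0)\ne0$.
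\end{proof}

The last lemma of this section is a robust form of Lemma~\ref{lem:redei}(a). It is needed only in Section 5.

\begin{lemma}\label{lem:pade}
Let $y\in\mathbb Z^\Omega$, and let $0\le r<n<m$ be integers such that $\sum_L|y[L]|<(r+1)(m-n)$. Then there are $A,B\in K[T]$ of degree at most $r$, with $A\ne0$, such that $A\Phi_y\equiv B\pmod{T^{n+1}}$.
\end{lemma}

\begin{proof}
Let $\mathcal H(U,V)$ be the matrix with entries $\phi_{k-j}(U,V)$, whose rows are indexed by $r<k\le n$ and whose columns are indexed by $0\le j\le r$. A nonzero vector in the kernel of $\mathcal H(1,0)$ gives the coefficients of a suitable $A$. It is therefore enough to show that every minor of $\mathcal H(U,V)$ of order $r+1$ is zero.

Fix a nonsquare class, say that of $u$, and put $d_u=\sum_t|y[L_{u,t}]|$. The right side of \eqref{eq:proj} is a quotient of two polynomials with constant term $1$ and degree at most $d_u$. Hence the numbers $\phi_k(u,\bar u)$ satisfy a linear recurrence of order $d_u$ for $d_u<k\le n$. For $j\le r-d_u$, column $j$ of $\mathcal H(u,\bar u)$ is therefore a combination of the next $d_u$ columns. So $\mathcal H(u,\bar u)$ has rank at most $d_u$. The same holds for $\mathcal H(u/\bar u,1)$, which differs from it by scaling rows and columns.

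Let $\Theta(U,V)$ be a minor of order $r+1$. It is a form of degree at most $(r+1)n$. The determinant of a square polynomial matrix vanishes at a point to order at least the corank there. Thus $\Theta(U,1)$ vanishes to order at least $r+1-d_u$ at $u/\bar u$. Summing over the $m$ classes gives more than $(r+1)n$ zeros, so $\Theta=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section $q\ge9$, so $m\ge5$. We know that $\tau(G)\ge q+1$. Suppose for a contradiction that a set $X$ of $q+2$ vertices induces a forest, and put $y=\one_X+\one_\infty$. A nonsquare line containing two points of $X$ will be called a \emph{secant}. We begin by locating the secants.

\begin{lemma}\label{lem:types}
The set $X$ induces a tree, and every nonsquare line contains one or two points of $X$. After replacing $X$ by its image under a map $x\mapsto ax+b$ with $\chi(a)=1$, one of the following holds.
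\begin{enumerate}
\item[(I)] There are distinct nonadjacent points $c,c'$ such that the secants are exactly the nonsquare lines through $c$ or $c'$.
\item[(II)] The secants are exactly the lines $L_{u,2}$ with $u\bar u=-1$, and $\Phi_y(T)\equiv1\pmod{T^m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A forest has no triangle, so no nonsquare line contains three points of $X$. Each class has $q$ lines, so each nonsquare class contains at least two secants. This gives at least $2m=|X|-1$ edges. Hence $X$ induces a tree, each nonsquare class contains exactly two secants, and its other lines contain exactly one point of $X$. Thus $y[L]$ is $1$ on secants and $0$ on the other nonsquare lines.

Since $p\nmid|X|$, we may translate so that $\sum_{x\in X}x=0$. Then $\phi_1=0$. Suppose that the class of $u$ is nonsquare, with secants $L_{u,t}$ and $L_{u,t'}$. By \eqref{eq:proj},
\[
 \Phi_y(T;u,\bar u)\equiv(1-tT)(1-t'T)\pmod{T^{q-1}}.
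\]
Hence $t'=-t\ne0$ and $\phi_2(u,\bar u)=-t^2$. Moreover, for $3\le k\le m-1$ the form $\phi_k$ has $m$ projective zeros, so it is zero.

The function $\Delta(u)=-\phi_2(u,\bar u)$ is a quadratic form on the two-dimensional $F$-space $K$. It takes nonzero square values on at least $m$ one-dimensional subspaces. A nondegenerate isotropic form does so on only $m-1$ of them. Thus $\Delta$ is either the square of a linear form or anisotropic.

In the first case $\Delta(u)=\Tr(uc)^2$ for some $c\in K$. The two secants in each nonsquare class are then the lines through $c$ and through $c'=-c$. They are always distinct, so $c,c'$ are distinct and nonadjacent. This is (I).

In the second case $\Delta$ takes square values on exactly $m$ one-dimensional subspaces. Therefore $\eta(\Delta(u))=\eta(-u\bar u)$ for all $u$. The forms $\Delta(u)^{m-1}$ and $(-u\bar u)^{m-1}$ have degree $q-1$ and agree on all $q+1$ subspaces, so they are equal. By unique factorization, $\Delta(u)=-4\theta^2u\bar u$ for some $\theta\in F^*$. Replacing $X$ by $\theta^{-1}X$, we may assume that $\theta=1$. The secants are now the lines $L_{u,2}$ with $u\bar u=-1$. Also $\phi_2=4UV$, so $\phi_2(1,0)=0$ and $\Phi_y(T)\equiv1\pmod{T^m}$. This is (II).
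\end{proof}

It remains to exclude both configurations. We repeatedly use the congruence $T^q\equiv\bar v\pmod{(T-v)^q}$, which holds for every $v\in K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We follow the two alternatives of Lemma~\ref{lem:types}.

\case{Case 1.} Alternative (I) holds.

\medskip
Put $Z=X\setminus\{c,c'\}$, $Y=\{c,c'\}\setminus X$ and $i=|Y|$, so that $|Z|=q+i$. Every edge inside $Z$ lies on a secant through a point of $Y$. Every nonsquare line through a point of $Y$ contains exactly two points of $Z$. In particular, each $b\in Y$ has exactly $q+1$ neighbours in $Z$.

\case{Subcase 1.1.} $i=0$.

\medskip
Here $Z$ is independent, so it is a square line by Theorem~\ref{thm:Bl}. We may assume that $Z=F$. The points $c,c'$ have at most one common neighbour in $F$, since $X$ contains no $4$-cycle. Lemma~\ref{lem:common} forces $q=9$ and exactly one common neighbour, which we may take to be $0$. Each of $c,c'$ has five neighbours in $F$, so every $t\in F^*$ is adjacent to exactly one of them.

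Let $t^2+at+b$ and $t^2+a't+b'$ be the minimal polynomials of $c$ and $c'$ over $F$. The polynomials
\[
 (t^2+at+b)^4+(t^2+a't+b')^4\qquad\text{and}\qquad2t^8-2
\]
agree at all nine points of $F$, so they are equal. In characteristic $3$, the coefficients of $t^7$, $t^6$ and $t^4$ give $a+a'=b+b'=a^4+a'^4=0$. Hence $a=a'=0$ and $c'^2=-c^2$. Since $-1$ is a square in $F$, we get $c'\in cF$. Thus $0,c,c'$ lie on a nonsquare line and form a triangle, a contradiction.

\case{Subcase 1.2.} $i\ge1$.

\medskip
All excesses of the vector $w=y-\one_c-\one_{c'}=\one_Z-\one_Y+\one_\infty$ vanish. By Lemmas~\ref{lem:excess} and~\ref{lem:inv}, the same holds for each $w^v$. Lemma~\ref{lem:redei}(a) gives $\Phi_w\equiv\Phi_{w^v}\equiv1\pmod{T^m}$.

Put $g=\prod_{z\in Z}(T-z)$ and $\pi=\prod_{b\in Y}(T-b)$. Reversing the order of the coefficients in the congruence for $\Phi_w$, we obtain
\[
 g=T^q\pi+s,\qquad\deg s\le m-1+i.
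\]
Fix $v\in Z$. For $b\in Y$, let $a_b$ be the second point of $Z$ on the line through $v$ and $b$ if $v\sim b$, and let $a_b=b$ otherwise. The neighbours of $v$ in $Z$ are the points $a_b$ with $b\sim v$, and these are distinct. By \eqref{eq:inv}, $\Phi_{w^v}(T-v)=g\pi/R_v$, where
\[
 R_v=\kappa_v(T-v)\prod_{b\in Y}(T-a_b)^2,\qquad\kappa_v\ne0.
\]
Hence $g\pi\equiv R_v\pmod{(T-v)^{m+1}}$. Replacing $T^q$ by $\bar v$ gives
\begin{equation}\label{eq:local}
 s\pi+\bar v\pi^2=R_v+(T-v)^{m+1}r_v
\end{equation}
for some polynomial $r_v$. Both $R_v$ and $\pi^2$ have degree at most $5\le m$. So $r_v$ is the quotient of $s\pi$ on division by $(T-v)^{m+1}$. For $b\in Y$ we have $\pi(b)=0$, and $R_v(b)\ne0$ exactly when $v\sim b$. Therefore
\begin{equation}\label{eq:rv}
 r_v(b)\ne0\quad\Longleftrightarrow\quad v\sim b\qquad(v\in Z,\ b\in Y).
\end{equation}

Suppose first that $q\ge11$. Put $k=6$ if $q$ is prime, and $k=\frac{p-1}2\cdot\frac qp$ otherwise. In both cases $6\le k\le m$. By \eqref{eq:local} and Lemma~\ref{lem:hasse}(a), the polynomial $(s\pi)^{[k]}$ vanishes on $Z$. Since $\deg(s\pi)\le m+3<q<|Z|$, it is zero. Lemma~\ref{lem:hasse}(b) gives $\deg(s\pi)<m$. Hence $r_v=0$ for all $v\in Z$, which contradicts \eqref{eq:rv}.

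Now let $q=9$. Then $(T-v)^6=T^6+v^3T^3+v^6$ and $\deg(s\pi)\le8$, so the quotient $r_v$ does not depend on $v$. By \eqref{eq:rv}, a point of $Y$ is adjacent to all of $Z$. Thus $|Z|=10$ and $i=1$. We may assume that $Y=\{c\}$ and $c=0$. The set $Z$ induces five disjoint edges, each of the form $\{v,\lambda_vv\}$ with $\lambda_v\in F\setminus\{0,1\}$. With $s=\sum_{j=0}^5s_jT^j$, equation \eqref{eq:local} becomes
\[
 Ts+\bar vT^2=\kappa_v(T-v)(T-\lambda_vv)^2+s_5(T^6+v^3T^3+v^6).
\]
The constant term gives $\kappa_v=s_5v^3\lambda_v^{-2}$, so $s_5\ne0$. The coefficients of $T^3$ and $T$ then give
\[
 s_2=s_5v^3(1+\lambda_v^{-2}),\qquad s_0=s_5v^5(1-\lambda_v^{-1}).
\]
If $s_2\ne0$, then the ratio of any two points of $Z$ has its cube in $F$, and so lies in $F$. This is impossible because $|Z|>9$. Hence $\lambda_v^2=-1$ for every $v\in Z$.

Fix $\lambda\in F$ with $\lambda^2=-1$. Exactly one end $v$ of each edge has $\lambda_v=\lambda$, and the formula for $s_0$ shows that these five points have the same fifth power. Thus, for one such point $v$, the edges are $\{\zeta v,\lambda\zeta v\}$ with $\zeta^5=1$.

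Since $X=Z\cup\{c'\}$ induces a tree, $c'$ is adjacent to exactly one end of each of these edges. Put $\omega=\overline{c'}v$, and note that $\zeta\bar\zeta=1$. Taking the norms of $c'-\zeta v$ and $c'-\lambda\zeta v$, we find that
\[
 E(t)=(c'\overline{c'}+v\bar v-t)(c'\overline{c'}-v\bar v-\lambda t)
\]
is a nonsquare of $F$ at each of the five elements $t=\Tr(\zeta\omega)$. The leading coefficient $\lambda$ of $E$ is a square in $F$. So $E$ takes no nonsquare value if it has a double root. If it has distinct roots, then $\sum_t\eta(E(t))=-1$, so it takes a nonsquare value at exactly four points of $F$. Hence two of the five elements $\zeta\omega$ have the same trace. They also have the same norm, so they are conjugate. It follows that $\omega^8$ is a fifth root of unity, and $\chi(\omega)=\omega^{40}=1$. But $c'\not\sim0$ and $v\sim0$ give $\chi(\omega)=-1$, a contradiction.

\case{Case 2.} Alternative (II) holds.

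\medskip
Put $f=\prod_{x\in X}(T-x)$. Since $\Phi_y\equiv1\pmod{T^m}$, we have
\[
 f=T^{q+2}+s,\qquad\deg s\le m+1.
\]
Define $h(z)=\eta(1+z\bar z)$ for $z\in K$, and $h(\infty)=1$. For $z\ne0$, the secants through $z$ correspond, by $u\mapsto uz$, to the elements of $K$ with trace $2$ and norm $-z\bar z$. The polynomial $T^2-2T-z\bar z$ has discriminant $4(1+z\bar z)$, so there are $1-h(z)$ such elements. The number of secants through $0$ is also $1-h(0)=0$. Since $(My)(\infty)=-2$, Lemma~\ref{lem:excess}(c) gives
\[
 My=-2h.
\]

Let $v$ be a leaf of the tree, and let $a$ be its neighbour. Exactly one secant passes through $v$, so $v\bar v=-1$. For $z\in K^*$ we obtain
\[
 h^v(z)=\eta\Bigl(z\bar z\bigl(1+(v+z^{-1})(\bar v+\bar z^{-1})\bigr)\Bigr)=\eta\bigl(1+\Tr(vz)\bigr).
\]
The last expression is also correct for $z=0$, and $h^v(\infty)=h(v)=0$. By Lemmas~\ref{lem:excess}(a) and~\ref{lem:inv}, $y^v[L]=-h^v[L]/q$ for every nonsquare line $L$. Thus $y^v[L_{v,t}]=-\eta(1+t)$. On a line outside the class of $v$, the function $\Tr(vz)$ takes each value in $F$ once, so the excess of $y^v$ is zero. Hence Lemma~\ref{lem:redei}(b) applies to $y^v$. Together with \eqref{eq:f} it gives
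\[
 f\equiv\kappa(T-v)(T-a)^2+\gamma_v(T-v)^m\pmod{(T-v)^{m+1}},\qquad\gamma_v\ne0.
\]
We replace $T^{q+2}$ by $\bar vT^2$ and use $\deg s\le m+1$. This yields
\[
 s=P_v+\gamma_v(T-v)^m+\beta(T-v)^{m+1},\qquad\deg P_v\le3,
\]
where $\beta$ is the coefficient of $T^{m+1}$ in $s$.

If $q\ge11$, then $m-2\ge4$ and
\[
 s^{[m-2]}=\binom m2\gamma_v(T-v)^2+\binom{m+1}3\beta(T-v)^3.
\]
Here $\binom m2=(q^2-1)/8$ is prime to $p$. So $s^{[m-2]}$ is a nonzero polynomial of degree at most $3$ with a double root at every leaf. If $q=9$, then
\[
 s^{[4]}=5\gamma_v(T-v)+15\beta(T-v)^2=2\gamma_v(T-v)
\]
is a nonzero linear polynomial with a root at every leaf. Both conclusions are impossible, because the tree has at least two leaves.

No induced forest therefore has $q+2$ vertices, and $\tau(G)=q+1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:stab} and \ref{thm:canon}}

In this section $\ell\ge1$ is an integer and $q\ge10^4\ell^2$. The main step is to show that a sparse set of $q$ points almost lies on a curve of small degree.

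\begin{lemma}\label{lem:curve}
Let $X\subseteq K$ satisfy $|X|=q$ and $e(X)\le\ell q$. Then there are $Q,s\in K[T]$ with $Q\ne0$, $\deg Q\le45\ell$ and $\deg s\le97\ell$, such that $\bar xQ(x)+s(x)=0$ for all $x\in X$.
\end{lemma}

\begin{proof}
Put $y=\one_X+\one_\infty$ and $f=\prod_{x\in X}(T-x)$. For $v\in X$, let $d(v)$ be the number of neighbours of $v$ in $X$. Then $(My)(\infty)=0$ and $(My)(v)=2d(v)$, so $y^{\mathsf T}My=4e(X)\le4\ell q$. The degrees sum to at most $2\ell q<3\ell(q-1)$. Hence there are distinct $v_1,v_2\in X$ with $d(v_1),d(v_2)\le3\ell$.

Let $w$ be any of $y,y^{v_1},y^{v_2}$. Then $|(Mw)(\infty)|\le6\ell$, and Lemmas~\ref{lem:excess}(d) and~\ref{lem:inv} give
\[
 \sum_L|w[L]|\le\sum_Lw[L]^2\le2\ell q+18\ell^2<\tfrac94\ell q.
\]
Put $r=45\ell$ and $n=\lfloor9q/20\rfloor$. Since $m-n>q/20$, Lemma~\ref{lem:pade} applies to all three vectors.

For $y$, it gives $A\Phi_y\equiv B\pmod{T^{n+1}}$, where $\Phi_y(T)=T^qf(1/T)$. Put $P=T^rA(1/T)$ and $Q=T^rB(1/T)$. Reversing the order of the coefficients, we get
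\begin{equation}\label{eq:infty}
 Pf=T^qQ+s,\qquad\deg P,\deg Q\le45\ell,\qquad\deg s\le q+45\ell-n-1.
\end{equation}
Here $Q\ne0$, since $P\ne0$ and $\deg s<q$. Evaluating at $x\in X$ gives $\bar xQ(x)+s(x)=0$. It remains to bound $\deg s$, and we may assume that $s\ne0$.

For $j=1,2$, Lemma~\ref{lem:pade} and \eqref{eq:f} give polynomials $A_j\ne0$ and $B_j$ with
\[
 A_jf\equiv B_j\pmod{(T-v_j)^{n+1}},\qquad\deg A_j\le45\ell,\qquad\deg B_j\le45\ell+1+6\ell\le52\ell.
\]
Combining this with \eqref{eq:infty} and replacing $T^q$ by $\bar v_j$, we obtain
\begin{equation}\label{eq:As}
 A_js\equiv PB_j-\bar v_jA_jQ\pmod{(T-v_j)^{n+1}}.
\end{equation}
The right side has degree at most $97\ell$. Hence, for each $j$, the polynomial $H=A_1A_2s$ is congruent modulo $(T-v_j)^{n+1}$ to a polynomial of degree at most $142\ell$. Also $\deg H\le q+135\ell-n-1<q$.

Take $k=\lfloor p/3\rfloor q/p$. Then $142\ell<q/5\le k\le q/3<n$. By Lemma~\ref{lem:hasse}(a), $H^{[k]}$ has at least $2(n+1-k)$ zeros, counted with multiplicity. This exceeds $\deg H-k$, because
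\[
 3(n+1)-q-k>\frac{27q}{20}-\frac{4q}3=\frac q{60}>135\ell.
\]
Thus $H^{[k]}=0$, and Lemma~\ref{lem:hasse}(b) gives $\deg H<k<n$. Both sides of \eqref{eq:As} now have degree less than $n$, so they are equal. Hence $\deg s\le97\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Apply Lemma~\ref{lem:curve} to a $q$-subset of $X$, and discard the zeros of $Q$. We obtain $X_1\subseteq X$ with $|X_1|\ge q-45\ell$, and a rational function $\rho=-s/Q$ of degree $\delta\le97\ell$, such that $\bar x=\rho(x)$ for all $x\in X_1$. Clearly $\delta\ne0$. Let $\bar\rho$ be obtained from $\rho$ by conjugating its coefficients. Every point of $X_1$ is fixed by $\bar\rho\circ\rho$. If $\delta\ge2$, this map has degree $\delta^2$, and hence at most $\delta^2+1<q-45\ell$ fixed points. Therefore $\delta=1$.

Every line has an equation $\bar x=ax+b$ with $a\ne0$. If $\rho$ is not a polynomial, it follows that each line contains at most two points of $X_1$. A point of $X_1$ lies on $m$ square lines, so it then has at least $|X_1|-1-m>q/4$ neighbours in $X_1$. This gives $e(X_1)>q^2/16>\ell q$, a contradiction. Hence $\rho$ is a linear polynomial, and $X_1$ lies on the line $L$ through any two of its points. This is a square line, since $X_1$ is too sparse to be a clique.

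Every point of $X\setminus L$ has at least $m-45\ell$ neighbours in $X_1$. If there were $2\ell+1$ such points, we would have
\[
 e(X)\ge(2\ell+1)(m-45\ell)>\ell q+q/2-135\ell^2>\ell q.
\]
Thus $|X\setminus L|\le2\ell$.

For sharpness, take a square line $L$ and $2\ell$ points on another line parallel to it. This set spans $2\ell m=\ell q+\ell$ edges, and some point of $L$ lies on more than $\ell$ of them. Deleting that point leaves at least $q$ vertices and fewer than $\ell q$ edges. Every line misses at least $2\ell$ of the remaining vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
Let $X$ induce a maximum forest. By Theorem~\ref{thm:main}, $|X|=q+1$, so $e(X)\le q$. Theorem~\ref{thm:stab} with $\ell=1$ gives a square line $L$ with $|X\setminus L|\le2$. If $|X\setminus L|=2$, then $X$ misses only one point of $L$. By Lemma~\ref{lem:common}, the two points of $X\setminus L$ then have at least two common neighbours in $X$, which gives a $4$-cycle. Hence $X$ consists of $L$ and one further vertex.
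\end{proof}

\end{document}
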